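\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Dom}{Dom}

\begin{document}

\title[Sharp maximum principles]{Sharp maximum principles for time-fractional Cauchy problems with non-local components and measurable coefficients}
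\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all exponents $p$ for which an Aleksandrov-Bakelman-Pucci estimate with an $L^p$ source holds for
$\partial_t^\alpha+a(t,x)\Psi(-\Delta)$, where $\partial_t^\alpha$ is the Caputo derivative, $\Psi$ is any unbounded
Bernstein function, and $a$ is measurable with $\Lambda^{-1}\le a\le\Lambda$. The estimate holds for all such $a$ if and
only if $p>2\Lambda/(\Lambda+1)$ and an explicit integral of $\Psi$ converges. This integral gives the order of the best
constant in every bounded open set. We also show that the estimate holds for all uniformly elliptic operators
$\partial_t^\alpha-a_{ij}(t,x)\partial_{ij}$ with measurable coefficients exactly when $p\ge d+1$ and $p>d/2+1/\alpha$.
\end{abstract}

\maketitle

\section{\bf Introduction}

Fractional time-derivatives describe transport which is slowed down by trapping, while non-local operators in space
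account for long jumps of the particles \cite{MS}. The derivative most often used in such models is that of Caputo,
$$
\partial_t^\alpha f(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-s)^{-\alpha}f'(s)\,\D s,\qquad 0<\alpha<1 .
$$
We also allow $\alpha=1$, meaning the ordinary derivative. Let $\cD\subset\RR^d$ be a non-empty bounded open set,
$0<T<\infty$, $Q=(0,T)\times\cD$, and let $\Psi$ be a Bernstein function. We study the problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
\partial_t^\alpha\varphi+a(t,x)\Psi(-\Delta)\varphi+V(t,x)\varphi&\le F&&\text{in }Q,\\
\varphi&=0&&\text{in }(0,T)\times\cD^c,\\
\varphi(0,\cdot)&=\varphi_0&&\text{in }\cD,
\end{aligned}\right.
\end{equation}
where $V\ge0$ and $a$ are measurable and $\Lambda^{-1}\le a\le\Lambda$ for some $\Lambda\ge1$. The question is for which
$p\in(1,\infty)$, and with which constant, the Aleksandrov-Bakelman-Pucci (ABP) estimate
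\begin{equation}\label{abp}
\norm{\varphi^+}_{L^\infty(Q)}\le\norm{\varphi_0^+}_{L^\infty(\cD)}+C\norm{F^+}_{L^p(Q)}
\end{equation}
holds.

Biswas and L\H{o}rinczi \cite[Th.~3.5]{BL18}, extending their result for $\alpha=1$ in \cite{BL19}, proved \eqref{abp}
when $a\equiv1$, $\Psi$ has a weak lower scaling property of index $\mu>0$, and $p>\frac d{2\mu}+\frac1\alpha$. An
$L^q(L^p)$ theory for constant coefficients, also under lower scaling, is given in \cite{KPR}. For time-fractional
equations of second order, boundedness of solutions is known for measurable coefficients in divergence form \cite{Z},
and Sobolev estimates in non-divergence form are known for coefficients with small mean oscillation in $x$ \cite{DK}.
For $\alpha=1$ and measurable matrix coefficients, the estimate with $p=d+1$ is due to Krylov and Tso \cite{K76,T}. Dong
and Li \cite{DL} recently considered $\partial_t-a(t,x)\partial_x^2$ in one dimension. They showed that the ABP estimate
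holds for $p>2-c/\Lambda$, with a small $c>0$, and can fail for $p\le2\Lambda/(\Lambda+1)$, leaving the exact threshold
open. For non-local elliptic operators with rough kernels, ABP estimates are known for special classes \cite{GS}, but in
general they fail for every finite $p$ \cite{JX}.

We answer the question completely for \eqref{eq}. With no scaling assumption on $\Psi$, the estimate \eqref{abp} holds
for all coefficients $\Lambda^{-1}\le a\le\Lambda$ if and only if
\begin{equation}\label{crit}
p>\frac{2\Lambda}{\Lambda+1}\qquad\text{and}\qquad
\int_1^\infty\Big(\frac{r^d}{\Psi(r^2)^{\,p-1/\alpha}}\Big)^{\frac1{p-1}}\frac{\D r}r<\infty .
\end{equation}
If $d\ge2$ or $\Lambda=1$, the second condition alone decides. The same integral, started at a point determined by $T$
and $\cD$, gives the best constant up to a factor depending only on $d,p,\alpha,\Lambda$. In the case studied in
\cite{DL} the range is $p>\max\{3/2,\,2\Lambda/(\Lambda+1)\}$. For $\Psi(u)=u$ we also treat matrix coefficients, and find
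that the estimate holds for all uniformly elliptic measurable matrices if and only if $p\ge d+1$ and
$p>\frac d2+\frac1\alpha$. In the matrix case we do not determine the threshold for a fixed $\Lambda$.

The main step is an $L^q$ estimate for $\partial_t^\alpha\varphi$ and $\Psi(-\Delta)\varphi$ separately, valid down to
$q=2\Lambda/(\Lambda+1)$, the endpoint excluded. It rests on a non-local analogue of \v{S}ver\'ak's quasiconvexity
theorem for Hessians \cite{Sv}, which we prove through an obstacle problem. This is then integrated over a parameter,
in the way Baernstein and Montgomery-Smith \cite{BM} obtain Burkholder's function. Sharp exponents for elliptic equations
of second order are found in \cite{AIM,CTW}; the latter work also combines an obstacle argument with an integral
inequality. The passage to $L^\infty$ is a rearrangement form of Stampacchia's truncation method \cite{St}. The
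counterexamples adapt the staircase laminates of \cite{AFS,DL} to non-local operators. For matrix coefficients we
condition on a subordinator, a device used for other purposes in \cite{Zh}.

Section 2 introduces the processes and decomposes the Green operator. In Section 3 we first prove solvability and the
$L^q$ estimate (Theorem \ref{Treg}), and then the ABP estimate with its best constant (Theorem \ref{Tabp}). Next we show
that the first condition in \eqref{crit} is necessary (Theorem \ref{Tlam}). The paper ends with matrix coefficients
(Theorem \ref{Tmat}).

\section{\bf Bernstein functions, subordinators and the Green operator}

We write $\kappa=1/\Lambda$, $p'=p/(p-1)$, and $\norm{\cdot}_r$ for the norm of $L^r$. Throughout,
$$
\Psi(u)=bu+\int_{(0,\infty)}(1-e^{-uy})\,\mathfrak m(\D y),\qquad b\ge0,\quad \int (1\wedge y)\,\mathfrak m(\D y)<\infty,
$$
is unbounded. Nothing is lost by this assumption. For bounded $\Psi$ the operator $\Psi(-\Delta)$ is bounded on $L^p$,
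and $\varphi=t^\alpha\Ind_E(x)$ with $|E|\to0$ violates \eqref{abp}. By monotonicity and concavity,
\begin{equation}\label{conc}
(1\wedge s)\Psi(u)\le\Psi(su)\le(1\vee s)\Psi(u),\qquad s,u>0 .
\end{equation}

Let $S$ and $\xi$ be subordinators with Laplace exponents $\Psi(u)$ and $u^\alpha$, so that $\xi_s=s$ if $\alpha=1$; see
\cite{SSV}. Let $B$ be Brownian motion with generator $\Delta$. We take these three processes independent. We will use that
\begin{equation}\label{pot}
\ex\int_0^\infty g(\xi_s)\,\D s=\frac1{\Gamma(\alpha)}\int_0^\infty g(u)u^{\alpha-1}\,\D u,\quad g\ge0,
\qquad\text{and}\qquad \Gamma(\alpha)\ge1 .
\end{equation}
Put $X_s=B_{S_s}$, and let $\tau_\cD$ be its first exit time from $\cD$. The function $\ft(x)=\ex^x\tau_\cD$ is positive
and bounded in $\cD$, and $\ft_\cD$ denotes its essential supremum.

Extending functions on $Q$ by zero, define
$$
U_sf(t,x)=\ex f(t-\xi_s,x),\qquad P_sf(t,x)=\ex^x\big[f(t,X_s)\Ind_{\{s<\tau_\cD\}}\big].
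$$
These are commuting semigroups of positive contractions on every $L^r(Q)$. They are strongly continuous on $L^2(Q)$, with
generators $-A$ and $-H$ respectively. The operator $H$ is the self-adjoint realization of $\Psi(-\Delta)$ with zero
exterior condition. Its inverse is bounded, since $H^{-1}1=\ft$. By \eqref{pot}, $A^{-1}$ is the Riemann-Liouville
integral of order $\alpha$, so $A(\varphi-\varphi_0)$ is the Caputo derivative of a function with initial value
$\varphi_0$. Let $\cW=\Dom A\cap\Dom H$ and
$$
Gf(t,x)=\int_0^\infty U_sP_sf(t,x)\,\D s=\ex^x\int_0^{\tau_\cD}f(t-\xi_s,X_s)\,\D s .
$$
Differentiating $U_sP_su$ in $s$ gives
\begin{equation}\label{green}
u=G(A+H)u,\qquad u\in\cW .
\end{equation}

Define $\rho>0$ and $\cI_p\in(0,\infty]$ by
\begin{equation}\label{Ip}
\Psi(\rho^2)=\frac1{T^{\alpha}}+\frac1{\ft_\cD},\qquad
\cI_p=\bigg(\int_\rho^\infty\Big(\frac{r^d}{\Psi(r^2)^{\,p-1/\alpha}}\Big)^{\frac1{p-1}}\frac{\D r}r\bigg)^{1/p'} .
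\end{equation}
For $j\ge0$ we use the scales
$$
r_j=2^j\rho,\qquad\psi_j=\Psi(r_j^2),\qquad t_j=\psi_j^{-1/\alpha},\qquad v_j=t_jr_j^{-d},\qquad b_j=\frac1{\psi_jv_j}.
$$
Then $t_j\le T$ and $v_{j+1}\le v_j/2$. By \eqref{conc}, $\psi_j\le\psi_{j+1}\le4\psi_j$, and hence
\begin{equation}\label{sum}
\sum_{j\ge0}b_j^{p'}v_j=\sum_{j\ge0}\big(r_j^d\,\psi_j^{1/\alpha-p}\big)^{\frac1{p-1}}\asymp\cI_p^{p'},
\end{equation}
with constants depending only on $d,p,\alpha$.

\begin{lemma}\label{Ldec}
There are positive operators $G_j$ such that $G=\sum_{j\ge0}G_j$ on non-negative functions and
$$
\norm{G_j}_{L^1\to L^\infty}\le b_j,\qquad \norm{G_j}_{L^1\to L^1}\vee\norm{G_j}_{L^\infty\to L^\infty}\le8e\,b_jv_j .
$$
\end{lemma}

\begin{proof}
Let $\sigma_{-1}=\infty$ and $\sigma_j=\inf\{s:\xi_s\ge t_j\text{ and }S_s\ge r_j^{-2}\}$ for $j\ge0$. Markov's inequality gives
$$
\ex\sigma_j\le e\int_0^\infty\big(\ex e^{-\xi_s/t_j}+\ex e^{-r_j^2S_s}\big)\,\D s=\frac{2e}{\psi_j}.
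$$
In particular $\sigma_j\downarrow0$ almost surely, so $G$ is the sum of the operators
$$
G_jf(t,x)=\ex^x\int_{\sigma_j}^{\sigma_{j-1}}f(t-\xi_s,X_s)\Ind_{\{s<\tau_\cD\}}\,\D s .
$$
Let $f\ge0$, drop the killing, and condition on $(\xi,S)$. For $s>\sigma_j$ the variable $X_s$ is then Gaussian with
density at most $r_j^d$. By \eqref{pot},
$$
G_jf(t,x)\le r_j^d\int_{t_j}^\infty u^{\alpha-1}\norm{f(t-u,\cdot)}_{L^1(\cD)}\,\D u\le r_j^dt_j^{\alpha-1}\norm f_1=b_j\norm f_1 .
$$
For $j\ge1$, $G_j$ is dominated by convolution with a measure of mass at most
$\ex\sigma_{j-1}\le8e/\psi_j=8e\,b_jv_j$. For $j=0$ we use $G_0\le G$. Since $P_s$ is symmetric, both $G1$ and $G^*1$ are
bounded by $\ft_\cD$, and also by $\int_0^\infty\Prob(\xi_s\le T)\,\D s\le eT^\alpha$. The smaller of these two numbers is
at most $2e/\psi_0$.
\end{proof}

Let $f^*$ denote the decreasing rearrangement of $|f|$, and $f^{**}(v)=v^{-1}\int_0^vf^*$. The map $f\mapsto f^{**}$ is
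subadditive, $f^*(v)\le f^{**}(v)\le\norm f_\infty\wedge(\norm f_1/v)$, and Hardy's inequality states that
$\norm{f^{**}}_r\le r'\norm f_r$ for $1<r<\infty$; see \cite{BS}. The next lemma is a standard fact of real interpolation.

\begin{lemma}\label{Lsum}
Let $0<v_{j+1}\le v_j/2$, $c_j\ge0$, $1<r<\infty$ and $0\le\beta<1/r$. Then
$$
\omega(v)=\sum_jc_j\min\big\{(v_j/v)^\beta,\,v_j/v\big\}\qquad\text{satisfies}\qquad
\int_0^\infty\omega^r\,\D v\le C(r,\beta)\sum_jc_j^rv_j .
$$
Consequently, if $\norm{f_j}_\infty\le c_j$ and $\norm{f_j}_1\le c_jv_j$, then $\norm{\sum f_j}_r^r\le C(r)\sum c_j^rv_j$.
\end{lemma}

\begin{proof}
Put $\delta=(\frac1r-\beta)\wedge\frac1{r'}$ and $e_j(v)=\min\{v/v_j,v_j/v\}^\delta$. Then
\begin{equation}\label{omega}
v^{1/r}\omega(v)\le\sum_jc_jv_j^{1/r}e_j(v),\qquad \sum_je_j(v)\le C,\qquad\int_0^\infty e_j(v)\,\frac{\D v}v=\frac2\delta .
\end{equation}
By H\"older's inequality $v\,\omega(v)^r\le C\sum c_j^rv_je_j(v)$, and we integrate this against $\D v/v$. The last claim
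follows from $(\sum f_j)^{**}\le\omega$ with $\beta=0$.
\end{proof}

\section{\bf Maximum principles}

\subsection{Solutions and their $L^q$ regularity}

A measurable function $a:Q\to[\kappa,\Lambda]$ will be called admissible.

\begin{definition}
Let $\varphi_0\in L^2(\cD)$. A function $\varphi\in L^2(Q)$ is a sub-solution of \eqref{eq} if $\varphi\in\Dom H$,
$\varphi-\varphi_0\in\Dom A$, and $A(\varphi-\varphi_0)+aH\varphi+V\varphi\le F$ almost everywhere. We denote by
$\fC_p(a)\in[0,\infty]$ the least constant for which \eqref{abp} holds for all sub-solutions and all $V\ge0$,
$\varphi_0^+\in L^\infty(\cD)$, $F^+\in L^p(Q)$.
\end{definition}

\begin{theorem}[\textbf{Solvability and $L^q$ regularity}]\label{Treg}
Let $a$ be admissible. For every $f\in L^2(Q)$ there is a unique $u\in\cW$ with $Au+aHu=f$. If
$\frac{2\Lambda}{\Lambda+1}<q<2$, then
\begin{equation}\label{Lq}
\norm{Au}_q+\norm{Hu}_q\le C(q,\Lambda)\norm f_q .
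\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: Approximation.} For $0<\eps<1$ let
$$
R_0=(I+\eps A)^{-1},\quad R_1=(I+\eps H)^{-1},\quad A_\eps=\frac{I-R_0}\eps,\quad H_\eps=\frac{I-R_1}\eps,\quad
\cL_\eps=A_\eps+aH_\eps .
$$
The operators $R_0,R_1$ are commuting positive contractions on every $L^r(Q)$. As $\eps\to0$, $A_\eps u\to Au$ for
$u\in\Dom A$ and $H_\eps u\to Hu$ for $u\in\Dom H$. The operator $H_\eps$ is self-adjoint and non-negative definite. Hence
for all $u\in L^2(Q)$,
\begin{gather}
\langle A_\eps u,H_\eps u\rangle=\langle A_\eps H_\eps^{1/2}u,H_\eps^{1/2}u\rangle\ge0,\label{acc}\\
u=(\eps+A^{-1})A_\eps u=(\eps+H^{-1})H_\eps u .\label{inv}
\end{gather}
For $\lambda\ge0$, \eqref{acc} gives $\langle(\lambda+\cL_\eps)u,H_\eps u\rangle\ge\kappa\norm{H_\eps u}_2^2$. Therefore
\begin{equation}\label{L2}
\norm{H_\eps u}_2\le\Lambda\norm{(\lambda+\cL_\eps)u}_2,\qquad\norm u_2\le C_0\norm{(\lambda+\cL_\eps)u}_2,
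\end{equation}
with $C_0=\Lambda(1+\norm{H^{-1}})$. For large $\lambda$, the operator
$\lambda+\cL_\eps=(\lambda+\frac{1+a}\eps)-\frac1\eps(R_0+aR_1)$ has a positive inverse, given by a Neumann series. If this
is true for $\lambda$, then it is true for $\lambda-\delta$ whenever $0\le\delta\le\lambda\wedge(2C_0)^{-1}$, the inverse
being $\sum_{n\ge0}\delta^n(\lambda+\cL_\eps)^{-n-1}$. After finitely many steps we find that $\cL_\eps^{-1}$ exists and
preserves positivity.

\medskip\noindent
\emph{Step 2: Existence and uniqueness.} Let $f_\eps\to f$ in $L^2(Q)$ and $u_\eps=\cL_\eps^{-1}f_\eps$. By \eqref{L2},
along a subsequence $A_\eps u_\eps$ and $H_\eps u_\eps$ converge weakly to some $z_0$ and $z_1$, with $z_0+az_1=f$. By
\eqref{inv}, $u_\eps$ converges weakly to $u=A^{-1}z_0=H^{-1}z_1$. Thus $u\in\cW$ and $Au+aHu=f$. Letting $\eps\to0$ in
\eqref{L2} with $\lambda=0$ and a fixed $u\in\cW$ gives uniqueness.

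\medskip\noindent
\emph{Step 3: An integral inequality.} For $k>0$ and $z=(z_0,z_1)\in\RR^2$ let
$$
\Theta_k(z)=(k-z_0)^+(k-z_1)^+-k^2+k(z_0+z_1).
$$
We claim that
\begin{equation}\label{sve}
\int_Q\Theta_k(Au,Hu)\ge0,\qquad u\in\cW .
\end{equation}
The function $\Theta_k$ is continuous and grows at most quadratically, so $z\mapsto\int_Q\Theta_k(z)$ is continuous on
$L^2(Q)^2$. It is therefore enough to prove $\int_Q\Theta_k(z)\ge0$ for $z=(A_\eps u,H_\eps u)$ with $u\in L^\infty(Q)$.

Put $u_0=u$ and $u_{n+1}=\min\{u,\,\eps k+R_0u_n,\,\eps k+R_1u_n\}$. By induction this sequence decreases and stays above
$-\norm u_\infty$. Its limit satisfies
$$
\bar u=\min\{u,\ \eps k+R_0\bar u,\ \eps k+R_1\bar u\}.
$$
Let $\bar z=(A_\eps\bar u,H_\eps\bar u)$, so that $\bar z_0,\bar z_1\le k$. Where $\bar u<u$, one of $\bar z_0,\bar z_1$
equals $k$. Where $\bar u=u$, we have $\bar z_i\ge z_i$, because $R_i\bar u\le R_iu$. In both cases
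$(k-z_0)^+(k-z_1)^+\ge(k-\bar z_0)(k-\bar z_1)$. Hence
$$
\int_Q\Theta_k(z)\ge\int_Q\bar z_0\bar z_1+\frac k\eps\sum_{i=0,1}\int_Q(I-R_i)(u-\bar u).
$$
The first term is non-negative by \eqref{acc}. So is the second, since $u-\bar u\ge0$ and $R_i$ is a contraction on
$L^1$. This proves \eqref{sve}.

\medskip\noindent
\emph{Step 4: Proof of \eqref{Lq}.} By linearity we may assume $f\ge0$. Let $z=(Au,Hu)$, $M=z_0\vee z_1$ and
$m=z_0\wedge z_1$. From $z_0+az_1=f\ge0$ we get $M\ge0$ and $|m|\le\Lambda M$. Moreover,
\begin{equation}\label{cone}
m+\kappa M\le\Lambda f .
\end{equation}
Indeed, the left side is at most $z_0+az_1=f$ if $m=z_0$, and at most $z_1+z_0/a=f/a$ if $m=z_1$.

We have $\Theta_k(z)=k(M+m)-k^2$ for $k<M$, and $\Theta_k(z)=Mm$ for $k\ge M$. As $1<q<2$, it follows that
$\int_0^\infty|\Theta_k(z)|k^{q-3}\,\D k\le CM^q$ and
$$
\int_0^\infty\Theta_k(z)k^{q-3}\,\D k=\frac{M^{q-1}(m+\kappa_qM)}{(q-1)(2-q)},\qquad\kappa_q=\frac{2-q}q .
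$$
Since $M\in L^2(Q)\subset L^q(Q)$, Fubini's theorem and \eqref{sve} give $\int_QM^{q-1}(m+\kappa_qM)\ge0$. Together with
\eqref{cone} this yields
$$
(\kappa-\kappa_q)\int_QM^q\le\int_QM^{q-1}(m+\kappa M)\le\Lambda\norm M_q^{q-1}\norm f_q .
$$
The assumption on $q$ says precisely that $\kappa_q<\kappa$. As $|z_0|+|z_1|\le(1+\Lambda)M$, we obtain \eqref{Lq}.
\end{proof}

\begin{remark}
Let $\mathcal T=HG$, and let $J$ be the reflection $t\mapsto T-t$. Then $\mathcal T^*=J\mathcal TJ$, and the map
$f\mapsto Hu$ is $\mathcal S_a=\mathcal T(I+(a-1)\mathcal T)^{-1}$. Hence $\mathcal S_a^*=J\mathcal S_{Ja}J$. By duality and
\eqref{L2}, the estimate \eqref{Lq} holds whenever $\frac2{1+\kappa}<q<\frac2{1-\kappa}$. For $\partial_t-a\partial_x^2$ on
a rectangle this was known for $|q-2|<c\kappa$, and counterexamples at both endpoints $\frac2{1\pm\kappa}$ are given in
\cite{DL}.
\end{remark}

\subsection{The Aleksandrov-Bakelman-Pucci estimate and its best constant}

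\begin{theorem}[\textbf{Sharp ABP estimate}]\label{Tabp}
Let $\alpha\in(0,1]$ and $\frac{2\Lambda}{\Lambda+1}<p<\infty$. There is a constant $C=C(d,p,\alpha,\Lambda)$ such that
for every unbounded Bernstein function $\Psi$ with $\Psi(0+)=0$, every $\cD$ and $T$, and every admissible $a$,
$$
C^{-1}\cI_p\le\fC_p(a)\le C\,\cI_p ,
$$
where $\cI_p$ is given by \eqref{Ip}. In particular, \eqref{abp} holds if and only if the integral in \eqref{crit} converges.
\end{theorem}

\begin{proof}
Fix $q=\frac12\big(\frac{2\Lambda}{\Lambda+1}+p\wedge2\big)$, so that $q<p$ and \eqref{Lq} applies. Let $\varphi$ be a
sub-solution, and put $k_0=\norm{\varphi_0^+}_\infty$.

\medskip\noindent
\emph{Step 1: Truncation.} Let $k\ge k_0$ and $E=\{\varphi>k\}$. We show that there is $h\ge0$ with
\begin{equation}\label{trunc}
(\varphi-k)^+\le Gh,\qquad\norm h_q\le C\norm{F^+\Ind_E}_q .
\end{equation}
Write $\phi=(\varphi-k)^+$ and $c=k-\varphi_0\ge0$. Then $\varphi-\varphi_0\le\phi+c$ and $\varphi\le\phi+k$, with equality
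on $E$. Also $R_0c\le c$, because $c$ does not depend on $t$, and $R_1k\le k$. Hence on $E$ we have
$A_\eps\phi\le A_\eps(\varphi-\varphi_0)$ and $H_\eps\phi\le H_\eps\varphi$. Outside $E$ the function $\phi$ vanishes, so
$A_\eps\phi\le0$ and $H_\eps\phi\le0$ there. It follows that
$$
\cL_\eps\phi\le f_\eps:=\Ind_E\big(A_\eps(\varphi-\varphi_0)+aH_\eps\varphi\big)^+,
$$
and so $\phi\le\cL_\eps^{-1}f_\eps$. The functions $f_\eps$ converge in $L^2(Q)$ to some $f$, and $0\le f\le F^+\Ind_E$
because $V\varphi\ge0$ on $E$. By Step 2 of the previous proof, $\phi\le u$, where $u\in\cW$ solves $Au+aHu=f$. Now
\eqref{green} and \eqref{Lq} give \eqref{trunc} with $h=|Au+Hu|$.

\medskip\noindent
\emph{Step 2: The upper bound.} Let $w=(\varphi-k_0)^+$ and $v>0$, and apply Step 1 with $k=k_0+w^*(v)$. Then $|E|\le v$ and
$$
v\big(w^{**}(v)-w^*(v)\big)=\int_E(\varphi-k)\le\norm h_q\sum_j\norm{G_j^*\Ind_E}_{q'} .
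$$
Here $\norm h_q\le Cv^{1/q}\widetilde F(v)$, where $\widetilde F=\big[((F^+)^q)^{**}\big]^{1/q}$. By Lemma \ref{Ldec},
$\norm{G_j^*\Ind_E}_1\le8e\,b_jv_jv$ and $\norm{G_j^*\Ind_E}_\infty\le8e\,b_j(v\wedge v_j)$. Thus
$$
\norm{G_j^*\Ind_E}_{q'}\le8e\,b_j(v_jv)^{1/q'}(v\wedge v_j)^{1/q}.
$$
Dividing by $v^2$, we obtain for almost every $v$
$$
-\frac{\D}{\D v}w^{**}(v)=\frac{w^{**}(v)-w^*(v)}v\le C\widetilde F(v)\,\omega(v),\qquad
\omega(v)=\sum_jb_j\min\big\{(v_j/v)^{1/q'},\,v_j/v\big\}.
$$
Since $w^{**}(0+)=\norm w_\infty$ and $w^{**}(\infty)=0$, integration gives
\begin{equation}\label{master}
\norm w_\infty\le C\int_0^\infty\widetilde F\,\omega\,\D v\le C\norm{\widetilde F}_p\norm\omega_{p'} .
\end{equation}
Hardy's inequality in $L^{p/q}$ yields $\norm{\widetilde F}_p\le C\norm{F^+}_p$. As $1/q'<1/p'$, Lemma \ref{Lsum} and
\eqref{sum} yield $\norm\omega_{p'}\le C\cI_p$. Hence $\fC_p(a)\le C\cI_p$.

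\medskip\noindent
\emph{Step 3: The lower bound.} Choose $x_0\in\overline\cD$ such that each of its neighbourhoods meets
$\{\ft>\frac34\ft_\cD\}$ in a set of positive measure. Define
$$
\gamma_j(x)=e^{-r_j^2|x-x_0|^2},\quad\beta_j=14d\,\psi_j,\quad\phi_j=\beta_j(\beta_j+H)^{-1}(\gamma_j\Ind_\cD),\quad
\eta_j(t)=\Big(\frac{(t-T+t_j)^+}{t_j}\Big)^\alpha .
$$
Then $0\le\phi_j\le1$, $\norm{\phi_j}_{L^1(\cD)}\le\pi^{d/2}r_j^{-d}$, and $H\phi_j=\beta_j(\gamma_j-\phi_j)$ in $\cD$. Also
$A\eta_j=\Gamma(1+\alpha)\psi_j\Ind_{(T-t_j,T)}$. Thus $\eta_j\phi_j\in\cW$, and $F_j=(A+aH)(\eta_j\phi_j)$ satisfies
\begin{equation}\label{Fj}
\norm{F_j}_\infty\le C\psi_j,\qquad\norm{F_j}_1\le C\psi_jv_j .
\end{equation}

Let $\zeta_j$ be an independent exponential time of rate $\beta_j$. Then
$$
\phi_j(x)\ge\ex^x\gamma_j(X_{\zeta_j})-\Prob^x(\tau_\cD\le\zeta_j).
$$
The first term is continuous in $x$, and by \eqref{conc} its value at $x_0$ is
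$$
\ex(1+4r_j^2S_{\zeta_j})^{-d/2}\ge\ex e^{-2dr_j^2S_{\zeta_j}}=\frac{\beta_j}{\beta_j+\Psi(2dr_j^2)}\ge\frac78 .
$$
For the second term, the resolvent identity gives $\ft(x)\le\beta_j^{-1}+\ft_\cD\Prob^x(\zeta_j<\tau_\cD)$ almost
everywhere. Since $\beta_j\ft_\cD\ge14$, we get $\Prob^x(\tau_\cD\le\zeta_j)\le\frac12$ almost everywhere on
$\{\ft>\frac34\ft_\cD\}$. For each $n$ there is therefore a set of positive measure on which
$\phi_0,\dots,\phi_n\ge\frac14$.

Put $c_j=b_j^{p'}v_j=(\psi_j^pv_j)^{-1/(p-1)}$ and $\varphi=\sum_{j\le n}c_j\eta_j\phi_j$. This function solves \eqref{eq}
with $\varphi_0=0$, $V=0$ and $F=\sum_{j\le n}c_jF_j$. As $\eta_j(t)\to1$ when $t\to T$, we have
$\norm{\varphi^+}_\infty\ge\frac14\sum_{j\le n}c_j$. By \eqref{Fj} and Lemma \ref{Lsum},
$$
\norm F_p^p\le C\sum_{j\le n}c_j^p\psi_j^pv_j=C\sum_{j\le n}c_j .
$$
Hence $\fC_p(a)\ge C^{-1}(\sum_{j\le n}c_j)^{1/p'}$. We let $n\to\infty$ and use \eqref{sum}.
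\end{proof}

\begin{remark}
The solutions considered in \cite{BL18} satisfy $\varphi\le\norm{\varphi_0^+}_\infty+GF^+$, by the representation in
\cite[Th.~3.2]{BL18}. Theorem \ref{Tabp} with $\Lambda=1$, applied to $G(F^+\wedge n)$, shows that they obey \eqref{abp}
with constant $C\cI_p$. Weak lower scaling of index $\mu$ implies $\Psi(u)\ge cu^\mu$ for large $u$, and then
$\cI_p<\infty$ for $p>\frac d{2\mu}+\frac1\alpha$. Thus \cite[Th.~3.5]{BL18} is a special case. Also, \eqref{conc} shows
that $\cI_p<\infty$ forces $p>\frac d2+\frac1\alpha$. For $d\ge2$ the first condition in \eqref{crit} therefore follows from
the second.
\end{remark}

\begin{example}
Let $p_\mu=\frac d{2\mu}+\frac1\alpha$.
\begin{itemize}
\item[(i)] For $\Psi(u)=u^\mu$, $0<\mu\le1$, we have $\cI_p<\infty$ exactly when $p>p_\mu$.
\item[(ii)] Let $0<\mu<1$ and $\mathfrak m(\D y)=y^{-1-\mu}\log^\gamma(e/y)\Ind_{(0,1)}\,\D y$, $b=0$, so that
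$\Psi(u)\asymp u^\mu\log^\gamma u$ at infinity. The critical exponent $p=p_\mu$ gives a finite $\cI_p$ exactly when
$\gamma>1+\frac{2\mu(1-\alpha)}{\alpha d}$.
\item[(iii)] Let $0<\mu<\frac12$, $u_n=2^{2^n}$ and $\Psi(u)=\sum_{n\ge0}u_n^{2\mu}\frac u{u+u_n}$. Then
$\Psi\asymp u_n^{2\mu}$ on $[u_n,u_n^{2-2\mu}]$, so $\Psi$ has no lower scaling of any positive index. Yet
$\Psi(u)\ge u^\mu/2$ for $u\ge2$, and $\cI_p<\infty$ for $p>p_\mu$.
\end{itemize}
\end{example}

\begin{remark}
Suppose that $\Psi(u)\ge cu^\mu$ for large $u$ and $p=p_\mu>\frac{2\Lambda}{\Lambda+1}$. Then \eqref{abp} holds with the
Lorentz norm $\int_0^\infty(F^+)^*(v)\,v^{-1/p'}\,\D v$ in place of $\norm{F^+}_p$. Indeed, $b_jv_j^{1/p'}$ is bounded, so
$\omega(v)\le Cv^{-1/p'}$ by \eqref{omega}. Moreover $\widetilde F(v)\le v^{-1/q}\int_0^v(F^+)^*(s)s^{1/q-1}\,\D s$. Insert
both bounds in the first inequality of \eqref{master} and use Fubini's theorem.
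\end{remark}

\subsection{Necessity of the condition on the ellipticity}

We treat two families of operators together:
$$
N=1,\ \ (L_0,L_1)=(A,H);\qquad\text{or}\qquad N=d,\ \ (L_0,\dots,L_d)=(A,-\partial_{x_1}^2,\dots,-\partial_{x_d}^2).
$$
We write $y=(y_0,\dots,y_d)=(t,x)$ and $Lu=(L_0u,\dots,L_Nu)$.

\begin{theorem}[\textbf{Failure of the estimate}]\label{Tlam}
Let $1<p\le\frac{N+1}{1+N\kappa}$. There are admissible $a_1,\dots,a_N$ and functions $u_n\in C_c^\infty(Q)$ such that
$\max u_n\ge1$ and
$$
\Big\|\Big(L_0u_n+\sum_{i=1}^Na_iL_iu_n\Big)^+\Big\|_{L^p(Q)}\to0 .
$$
In particular, if $1<p\le\frac{2\Lambda}{\Lambda+1}$, then $\fC_p(a)=\infty$ for some admissible $a$.
\end{theorem}

\begin{proof}
Fix a non-empty open set $Q'\subset Q$.

\medskip\noindent
\emph{Step 1: Oscillations.} Let $0\le i\le N$, let $E\subset Q'$ be measurable, and let $g$ be real, bounded and
$2\pi$-periodic with mean zero. We claim that there are real $w_\nu\in C_c^\infty(Q')$ such that, as $\nu\to\infty$,
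\begin{equation}\label{osc}
\norm{w_\nu}_\infty\to0,\qquad\norm{L_jw_\nu-\delta_{ij}\Ind_E\,g(\nu y_i)}_{L^p(Q)}\to0,\quad0\le j\le N .
\end{equation}
On $C_c^\infty(Q)$, each $L_j$ is the restriction to $Q$ of a Fourier multiplier on $\RR^{1+d}$. Its symbol
$\ell_j(\zeta)$ is $(\mathrm i\zeta_0)^\alpha$, $\Psi(\zeta_1^2+\dots+\zeta_d^2)$ or $\zeta_j^2$. For $j\ne i$ the symbol
$\ell_j$ does not depend on $\zeta_i$. As $|s|\to\infty$ we have $|\ell_i(se_i)|\to\infty$ and
$\ell_i(\zeta+se_i)/\ell_i(se_i)\to1$, and for $|s|\ge1$ this ratio is bounded by $(1+|\zeta|)^2$. For $H$ these facts
follow from \eqref{conc}.

Let $\chi\in C_c^\infty(Q')$ and $w=\chi e^{\mathrm isy_i}/\ell_i(se_i)$. By dominated convergence on the Fourier side, $w$
and $L_jw-\delta_{ij}\chi e^{\mathrm isy_i}$ tend to zero uniformly as $|s|\to\infty$. Taking sums and real parts gives
\eqref{osc} with $\chi$ in place of $\Ind_E$ and a trigonometric polynomial $\tilde g$ of mean zero in place of $g$. Since
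$\norm{(g-\tilde g)(\nu y_i)}_{L^p(Q)}\le C\norm{g-\tilde g}_{L^p(0,2\pi)}$ for $\nu\ge1$, the claim follows by
approximation and a diagonal argument.

\medskip\noindent
\emph{Step 2: The staircase.} The function
$$
\cP(z)=z_0+\sum_{i=1}^N(\kappa z_i^+-\Lambda z_i^-)=\min_{a_i\in[\kappa,\Lambda]}\Big(z_0+\sum_{i=1}^Na_iz_i\Big)
$$
is Lipschitz and increasing in each variable. For $0<h<\eps<N\kappa$ put
$$
\delta=N\kappa-\eps,\qquad\theta=\frac{1+\delta}{1+\delta+h},\qquad\gamma=(1+h)^p\theta^{N+1}.
$$
As $h\to0$ we have $\gamma=1-h\big(\frac{N+1}{1+\delta}-p\big)+O(h^2)$, and the assumption on $p$ gives
$\frac{N+1}{1+\delta}-p\ge\frac\eps{N+1}$. Given $\eps$, we can therefore fix $h$ with $1-\gamma\ge\frac{h\eps}{2(N+1)}$, and
then $n$ with $\gamma^n\le\eps^{p-1}$. Let $g$ equal $h$ on a fraction $\theta$ of its period and $-(1+\delta)$ on the rest.
Then $g$ has mean zero.

We construct a vector field $Z$, starting from $Z=Z^0:=(1,\dots,1)\Ind_{Q'}$ and $E=Q'$. There are $n$ rounds
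$k=0,\dots,n-1$, and each consists of the steps $i=0,\dots,N$. In step $i$ of round $k$ we choose a large $\nu$, add
$(1+h)^k\Ind_E\,g(\nu y_i)$ to $Z_i$, and replace $E$ by $E\cap\{g(\nu y_i)=h\}$.

After $k$ rounds, $Z=(1+h)^k(1,\dots,1)$ on $E$. At a point removed from $E$ in round $k$, one component of $Z$ equals
$-\delta(1+h)^k$ and the others lie in $(0,(1+h)^{k+1}]$. At such a point
$$
\cP(Z)\le\Lambda\big(N\kappa(1+h)-\delta\big)(1+h)^k\le\Lambda(N+1)\,\eps\,(1+h)^k .
$$
By the Riemann-Lebesgue lemma, the proportion of $E$ retained in a step tends to $\theta$ as $\nu\to\infty$. Note that
$1-\theta\le h$. If the frequencies are large enough, the set removed in round $k$ thus has measure at most
$2(N+1)h\,\theta^{k(N+1)}|Q'|$, and the final set $E$ has measure at most $2\theta^{n(N+1)}|Q'|$. Consequently
\begin{equation}\label{cost}
\int_{Q'}(\cP(Z)^+)^p\le C\Big(\eps^ph\sum_{k\ge0}\gamma^k+\gamma^n\Big)\le C\eps^{p-1},
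\end{equation}
with $C$ independent of $\eps$. By Step 1 we can take the frequencies so large that, in addition, there is
$w\in C_c^\infty(Q')$ with $\norm w_\infty\le\eps$ and $\norm{Lw-(Z-Z^0)}_{L^p(Q)}\le\eps$.

\medskip\noindent
\emph{Step 3: Conclusion.} Fix, independently of $\eps$, a non-zero $u^0\in C_c^\infty(Q')$ with $u^0\ge0$ and
$L_ju^0\le1$ for all $j$. Outside $Q'$ the function $u^0$ takes its minimum value $0$, so $L_ju^0\le0$ there. Thus
$Lu^0\le Z^0$ componentwise. The function $u=u^0+w$ satisfies $\max u\ge\max u^0-\eps$ and $Lu\le Z+e$, where
$\norm e_{L^p(Q)}\le\eps$.

On $Q'$ put $a_i=\kappa$ where $L_iu\ge0$, and $a_i=\Lambda$ elsewhere. Then
$L_0u+\sum a_iL_iu=\cP(Lu)\le\cP(Z)+C|e|$ on $Q'$. On $Q\setminus Q'$ we have $Z=0$, so $L_0u+\sum a_iL_iu\le C|e|$ for any
admissible coefficients.

Now use \eqref{cost}, take $\eps$ small, and multiply $u$ by $2/\max u^0$. For any $\eta>0$ we obtain
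$u\in C_c^\infty(Q')$ with $\max u\ge1$, and coefficients on $Q'$, such that
$\norm{(L_0u+\sum a_iL_iu)^+}_{L^p(Q)}<\eta$ for every admissible extension of these coefficients to $Q$. Apply this in
disjoint open sets $Q'_n$ with $\eta=1/n$, and put $a_i=1$ outside their union.
\end{proof}

Theorems \ref{Tabp} and \ref{Tlam} together prove the criterion \eqref{crit}.

\subsection{Second order operators with matrix coefficients}

Let $\mathbf a=(a_{ij})$ be a measurable symmetric matrix function on $Q$ with $\kappa I\le\mathbf a\le\Lambda I$. Write
$\cL\varphi=\partial_t^\alpha\varphi-\sum a_{ij}\partial_{ij}\varphi$ and
$\partial_pQ=(\{0\}\times\overline\cD)\cup([0,T]\times\partial\cD)$.

We use Krylov's estimate \cite[Ch.~2, Sec.~3, Th.~4]{K80}, in the form obtained from it by Brownian scaling. Let $W$ be a
standard Brownian motion and $Y_s=x+\int_0^s\sigma_r\,\D W_r$, where $\sigma$ is progressively measurable and
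$\kappa I\le\frac12\sigma\sigma^{\mathsf T}\le\Lambda I$. Then for $p\ge d+1$, $\theta>0$ and Borel $g\ge0$,
\begin{equation}\label{kry}
\ex\int_0^\theta g(s,Y_s)\,\D s\le C(d,p,\Lambda)\,\theta^{1-\frac{d+2}{2p}}\norm g_{L^p((0,\theta)\times\RR^d)} .
\end{equation}

\begin{theorem}[\textbf{Time-fractional Krylov-Tso estimate}]\label{Tmat}
Let $\alpha\in(0,1]$, $d+1\le p<\infty$ and $p>\frac d2+\frac1\alpha$. If $\varphi\in C^2(\RR^{1+d})$, $V\ge0$, and
$\cL\varphi+V\varphi\le F$ almost everywhere in $Q$, then
\begin{equation}\label{mat}
\sup_Q\varphi\le\sup_{\partial_pQ}\varphi^++C(d,p,\alpha,\Lambda)\,T^{\frac\alpha p(p-\frac d2-\frac1\alpha)}\norm{F^+}_{L^p(Q)} .
\end{equation}
If $1<p\le\frac d2+\frac1\alpha$, no estimate of this form holds for any $\mathbf a$. If $1<p<d+1$, there is a uniformly
elliptic measurable $\mathbf a$ for which none holds.
\end{theorem}

\begin{proof}
Let $k=\sup_{\partial_pQ}\varphi^+$, $O=Q\cap\{\varphi>k\}$ and $f=(\cL\varphi)^+\Ind_O$. Since $f\le F^+$, it suffices to
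prove \eqref{mat} with $f$ in place of $F^+$. Extend $\mathbf a$ by $I$ outside $Q$ and mollify it. The corresponding
functions $f$ converge in $L^p$, so we may assume that $\mathbf a$ is smooth with bounded derivatives.

Fix $(t,x)\in O$. With $W$ independent of $\xi$, solve
$$
\D Y_s=\sqrt{2\mathbf a(t-\xi_s,Y_s)}\,\D W_s,\qquad Y_0=x,
$$
and let $\zeta$ be the first exit time of $(t-\xi_s,Y_s)$ from $O$. For $\alpha<1$ the process $\xi$ is of pure jump type
and finite variation, with L\'evy density $\frac\alpha{\Gamma(1-\alpha)}u^{-1-\alpha}$, and
$$
\partial_t^\alpha\varphi(t,x)=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty\big(\varphi(t,x)-\varphi((t-u)^+,x)\big)\frac{\D u}{u^{1+\alpha}} .
$$
Apply It\^o's formula to $\varphi((t-\xi_s)^+,Y_s)$ up to time $\zeta$, when its value is at most $k$. For every
$\alpha\in(0,1]$ this gives
$$
\varphi(t,x)\le k+\sum_{n\ge0}\ex\int_0^\infty g_n(s,Y_s)\,\D s,\qquad
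g_n(s,y)=f(t-\xi_s,y)\Ind_{\{s_{n+1}<\xi_s\le s_n\}},\quad s_n=2^{-n}t .
$$
Let $\theta_n=\inf\{s:\xi_s>s_n\}$. Then $g_n=0$ for $s>\theta_n$. Also $\Prob(\theta_n>s_n^\alpha u)\le e^{1-u}$ by
Markov's inequality, and $\ex\norm{g_n}_p^p\le s_{n+1}^{\alpha-1}\norm f_p^p$ by \eqref{pot}.

Given the whole path of $\xi$, both $g_n$ and $\theta_n$ are deterministic, and $Y$ is a process to which \eqref{kry}
applies. Put $\beta=1-\frac{d+2}{2p}>0$. By \eqref{kry} and H\"older's inequality,
$$
\ex\int_0^\infty g_n(s,Y_s)\,\D s\le C\,\ex\big[\theta_n^\beta\norm{g_n}_p\big]
\le C\big(\ex\theta_n^{\beta p'}\big)^{1/p'}\big(\ex\norm{g_n}_p^p\big)^{1/p}
\le Cs_n^{\alpha\beta+\frac{\alpha-1}p}\norm f_p .
$$
The last exponent equals $\frac\alpha p(p-\frac d2-\frac1\alpha)>0$. Summing over $n$ proves \eqref{mat}.

Next let $1<p\le\frac d2+\frac1\alpha$. Take $(t_*,x_*)\in Q$ and $\phi\in C_c^\infty(\RR^{1+d})$ with $\phi(0)=1$. For $j$
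at least some $j_0$, the functions $\phi_j=\phi(4^{j/\alpha}(t-t_*),2^j(x-x_*))$ belong to $C_c^\infty(Q)$. By scaling,
$$
\norm{\cL\phi_j}_\infty\le C4^j,\qquad\norm{\cL\phi_j}_1\le C4^j\,2^{-j(d+2/\alpha)} .
$$
The sum $\varphi$ of $n$ consecutive such functions has $\varphi(t_*,x_*)=n$, while $\norm{\cL\varphi}_p\le Cn^{1/p}$ by
Lemma \ref{Lsum}. Hence the estimate fails.

Finally, if $1<p<d+1$, then $p\le\frac{d+1}{1+d\kappa}$ for large $\Lambda$. Theorem \ref{Tlam} with $N=d$ provides a
diagonal matrix $\mathbf a$ for which the estimate fails.
\end{proof}

\end{document}
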